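# A complexity trichotomy for the existential calculus of relations with transitive closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakamura (LICS 2023) proved that the equational theory of the existential calculus of relations with transitive closure, ECoR\*, is undecidable, and that its intersection-free fragment is PSPACE-hard and in coNEXP. We prove that this fragment is PSPACE-complete, even with tests, nominals and domain. More generally, complements that occur outside intersections can be eliminated in polynomial time. For every set of literals permitted inside intersections we determine the exact complexity: the theory is PSPACE-complete, EXPSPACE-complete or $\Pi^0_1$-complete. Undecidability already holds with one variable and a fixed star-free right-hand side.

## 1. Background

A *structure* $M$ is a nonempty set with a binary relation for each variable $a\in\Sigma$. The *literals* are the variables $a$, their complements $\bar a$, and the difference constant $\mathsf D=\{(x,y):x\ne y\}$. The terms of ECoR\* are built from literals and the constants $\mathsf I,\bot,\top$ by composition, $\cup$, $\cap$, converse $^\smile$ and reflexive transitive closure $^*$.

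We write $[r]^M$, or $[r]$, for the value of a term $r$. An inequation $t\le s$ is *valid* if $[t]^M\subseteq[s]^M$ for all $M$. An equation is a pair of inequations, and $t\le s$ is equivalent to $t\cup s=s$.

To my knowledge, the best previous results are the following.

1. Nakamura [1] showed that validity is coNP-complete without star and $\Pi^0_1$-complete in general. Without $\cap$ it is in **coNEXP**, and it is PSPACE-complete if in addition either $\mathsf D$ or all $\bar a$ are absent. He left the exact complexity of the intersection-free fragment open, and conjectured that his upper bounds extend to tests.
2. With $\cap$, validity is $\Pi^0_1$-complete even if $\mathsf D$ is the only complement. Validity of $t\le\bot$ is PSPACE-complete for all of ECoR\* [2].
3. Without $\bar a$ and $\mathsf D$, validity is EXPSPACE-complete, also with tests and nominals. It is PSPACE-complete for terms of bounded intersection width [3].
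4. Without $\bar a$, $\mathsf D$ and $\cap$, but with graph loop, domain, tests and nominals, validity is PSPACE-complete [4]. For Kleene algebra with domain and complemented variables, [4] records an **EXPTIME** upper bound, which comes from Lutz and Walther [5].

## 2. New results

Our upper bound holds for *extended terms*, which add three constructs to ECoR\*.

- A *test* is a Boolean formula over unary predicates and *nominals*, which are unary predicates interpreted as singletons. A test denotes a set, which we identify with the identity relation on that set. We regard $\mathsf I$ and $\bot$ as the tests true and false.
- The *graph loop* $r^\circ$ denotes $[r]\cap[\mathsf I]$.
- The *domain* $\operatorname{dom}(r)$ denotes $\{(x,x):\exists y\ (x,y)\in[r]\}$. Range is $\operatorname{dom}(r^\smile)$.

All term operations are monotone.

An occurrence of a literal is *enclosed* if it lies below some $\cap$ or $^\circ$ in the syntax tree, with no $\operatorname{dom}$ in between. Let $\Lambda(s)$ be the set of literals with an enclosed occurrence in $s$. For an ECoR\* term, these are just the literals occurring inside intersections.

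A set of literals is **tame** if it contains neither $\mathsf D$ nor a pair $a,\bar a$. A term $s$ is tame if $\Lambda(s)$ is tame. For example, $((ab\cap\bar c^{\,*})\cup\bar a\,\mathsf D\,c)^*$ is tame.

Following [6], define the *width* $w(r)$ by these rules:

- literals, tests, $\top$, $r^\circ$ and $\operatorname{dom}(r)$ have width 1;
- $w(r_1\cap r_2)=w(r_1)+w(r_2)$;
- every other operation takes the maximum width of its arguments.

Let $\operatorname{iw}(s)$ be the largest width of a subterm of $s$. Then $\operatorname{iw}(s)\le|s|$, and $\operatorname{iw}(s)=1$ if $s$ has no $\cap$.

**Theorem 1.** Let $t$ be any extended term and $s$ a tame extended term, of total size $n$. Validity of $t\le s$ is decidable in space $n^{O(\operatorname{iw}(s))}$. The alphabet may be part of the input.

Equivalence of regular expressions is PSPACE-hard [7], so we obtain the following.

**Corollary 2.** The equational theory of intersection-free ECoR\* is PSPACE-complete. This remains true with tests, nominals, domain and range. For inequations, it remains true when the left-hand side is an arbitrary extended term.

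This solves the open complexity problem of [1], proves the conjecture on tests, and lowers the EXPTIME bound in item 4 to PSPACE. Theorem 1 also contains every PSPACE and EXPSPACE upper bound in items 1–4.

Neither half of the definition of tameness can be dropped.

**Theorem 3.** Let $\bar e$ be either $\bar a$ or $\mathsf D$, and consider ECoR\* terms whose only literals are $a$ and $\bar e$. There is a fixed star-free term $s$ of this kind such that validity of $t\le s$, for $t$ of this kind, is $\Pi^0_1$-complete.

Together these results give a complete classification. Let ECoR\*$[\Lambda]$ be the set of ECoR\* terms in which only literals from $\Lambda$ occur inside intersections. All literals may occur elsewhere.

**Theorem 4 (trichotomy).** Let $\Sigma$ be finite and nonempty, and let $\Lambda$ be any set of literals. The equational theory of ECoR\*$[\Lambda]$ is

- PSPACE-complete if $\Lambda\subseteq\{\mathsf D\}$;
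- EXPSPACE-complete if $\Lambda$ is nonempty and tame;
- $\Pi^0_1$-complete otherwise.

Section 7 extends the method to antidomain, and hence to propositional dynamic logic (PDL).

**Sources of ideas.** Section 3 combines three familiar devices. A universal condition on $\bar a$ is read as a condition on pairs of unary types, as in [1, 5]. Difference is handled by naming exceptional points, as in hybrid logic [8]. An inclusion hypothesis is removed by substitution; compare [2]. Section 4 combines the product construction on trees of Göller, Lohrey and Lutz [6] with Vardi's certificates of non-acceptance [9]. Section 5 uses projections in the manner of Tarski and Givant [10]. Section 6 uses standard oriented-path gadgets [11].

## 3. Eliminating complements

Call an extended term *positive* if it contains no $\bar a$, no $\mathsf D$ and no $\operatorname{dom}$. Its tests may contain Boolean negation.

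**Proposition 5.** Given $t$ and a tame $s$, one can compute in polynomial time positive terms $t',s'$ with $\operatorname{iw}(s')\le\operatorname{iw}(s)$ such that
$$t\le s\text{ is not valid}\iff\text{some structure has }[t']\ne\emptyset\text{ and }[s']=\emptyset .$$
If $t$ and $s$ contain no $\cap$, neither do $t'$ and $s'$.

*Proof.* Exchanging $a$ and $\bar a$ throughout $t$ and $s$ preserves validity. By tameness we may therefore assume $\Lambda(s)\subseteq\Sigma$.

A *constraint* $\langle\beta,r,\gamma\rangle$ consists of two tests $\beta,\gamma$ and a term $r$, its *body*. It asserts that $[\beta r\gamma]=\emptyset$. A *system* is a *goal* term together with finitely many constraints. It is *satisfiable* if some structure satisfies the constraints and makes the goal nonempty. Below, each newly introduced symbol is fresh.

**Step 1: the initial system.** Take the goal $PtQ$ and the constraint $\langle P,s,Q\rangle$, with unary predicates $P,Q$. A model of this system refutes $t\le s$. Conversely, if $(x,y)\in[t]\setminus[s]$, then $P=\{x\}$ and $Q=\{y\}$ give a model.

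Each remaining step preserves satisfiability in both directions.

**Step 2: remove domain from the constraints.** Replace an occurrence of $\operatorname{dom}(r)$ in a body by a predicate $P$, and add $\langle\neg P,r,\mathsf I\rangle$.

An old model becomes a new one when $P$ is interpreted as the domain of $r$. A new model has $[\operatorname{dom}(r)]\subseteq[P]$, so it is an old model by monotonicity.

Repeat until no body contains $\operatorname{dom}$. Every literal now below $\cap$ or $^\circ$ in a body was enclosed in $s$, and so is a variable.

**Step 3: decompose the bodies.** Apply the following rules as long as possible.

| Constraint | Replacement |
|---|---|
| $\langle\beta,r_1\cup r_2,\gamma\rangle$ | $\langle\beta,r_1,\gamma\rangle,\ \langle\beta,r_2,\gamma\rangle$ |
| $\langle\beta,r^\smile,\gamma\rangle$ | $\langle\gamma,r,\beta\rangle$ |
| $\langle\beta,r_1r_2,\gamma\rangle$ | $\langle\beta,r_1,\neg P\rangle,\ \langle P,r_2,\gamma\rangle$ |
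| $\langle\beta,r^*,\gamma\rangle$ | $\langle\beta,\mathsf I,\neg P\rangle,\ \langle P,r,\neg P\rangle,\ \langle P,\mathsf I,\gamma\rangle$ |

The first two rules are equivalences. In the last two, the new constraints imply the old one. For the converse, interpret $P$ as the image of $\beta$ under $r_1$ or $r^*$, respectively.

This produces linearly many constraints. Each body is now a literal, a test, $\top$, or a term with outermost operation $\cap$ or $^\circ$. By Step 2, every body other than $\mathsf D$ and the $\bar a$ is positive.

**Step 4: remove difference from the constraints.** The constraint $\langle\beta,\mathsf D,\gamma\rangle$ says that $\beta$ is empty, or $\gamma$ is empty, or both are the same singleton. Introduce a nominal $c$ and replace the constraint by
$$\langle\beta\wedge\neg c,\top,\gamma\rangle,\qquad\langle\beta,\top,\gamma\wedge\neg c\rangle .$$
If $\beta$ or $\gamma$ is empty, these hold for every value of $c$. Otherwise they say exactly that $\beta=\gamma=c$.

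**Step 5: remove the remaining complements.** The constraint $\langle\beta,\bar a,\gamma\rangle$ says $[\beta\top\gamma]\subseteq[a]$. For each variable $a$ of the system put
$$\hat a\;=\;a\cup\bigcup_{\langle\beta,\bar a,\gamma\rangle}\beta\top\gamma ,$$
where the union ranges over the constraints with body $\bar a$. Then do the following.

- Delete the constraints with body $\bar a$.
- In the goal and in all remaining bodies, simultaneously replace each literal $a$ by $\hat a$, each literal $\bar a$ by a new variable $b_a$, and $\mathsf D$ by a new variable $d$. The last two replacements affect only the goal.
- Add the constraint $\langle\mathsf I,d^\circ,\mathsf I\rangle$ and, for each $a$, the constraint $\langle\mathsf I,(\hat a\,b_a^\smile)^\circ,\mathsf I\rangle$. They say that $d$ is irreflexive and that $b_a$ is disjoint from $\hat a$.

An old model has $[\hat a]=[a]$. It becomes a new model when $b_a$ is interpreted as $\bar a$ and $d$ as $\mathsf D$.

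Conversely, let $M'$ be a new model. Obtain $M$ by reinterpreting each $a$ as $[\hat a]^{M'}$. The deleted constraints hold in $M$ by the definition of $\hat a$. Every other old body has the same value in $M$ as its replacement has in $M'$. Finally, $[b_a]^{M'}\subseteq[\bar a]^M$ and $[d]^{M'}\subseteq[\mathsf D]^M$. By monotonicity, the value of the old goal in $M$ contains the value of the new goal in $M'$. So $M$ is an old model.

**Output.** Let $t'$ be the goal, with each $\operatorname{dom}(r)$ rewritten as $(r\top)^\circ$. Let $s'$ be the union of the terms $\beta r\gamma$ over all constraints. Both are positive and of polynomial size. No step introduces an intersection or increases a width. ∎

The condition on the right of Proposition 5 says that $t'\le\top s'\top$ is not valid. So the first two sentences of Corollary 2 already follow from Proposition 5 and item 4 of Section 1. Likewise, an EXPSPACE bound for tame $s$ follows from item 3.

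Theorem 1 needs more: a bound that ignores the width of the left-hand side and is not increased by nested loops. The next section proves such a bound directly.

## 4. The positive problem

**Proposition 6.** For positive terms $t,s$ of total size $n$, one can decide in space $n^{O(\operatorname{iw}(s))}$ whether some structure has $[t]\neq\emptyset$ and $[s]=\emptyset$.

Propositions 5 and 6 together give Theorem 1.

Push converses down to the variables, which does not change $\operatorname{iw}$. In $t$, rewrite each $r^\circ$ as $r\cap\mathsf I$. Put $\hat s=\top s\top$. Structures interpret only the symbols occurring in $t$ and $s$. An element is *named* if it interprets a nominal.

We first give a certificate for $[s]=\emptyset$ that survives both restriction and gluing along a tree. We then evaluate $t$ on small certified pieces.

### 4.1 Annotations

Different occurrences of a subterm of $\hat s$ are treated as different subterms. For a subterm $r$ and a set $X$, the set $C_r(X)$ of *configurations* consists of formal symbols $\mathrm{in}_r(x)$ and $\mathrm{out}_r(x)$ for $x\in X$, together with:

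- one further symbol $\star_r$, if $r=\top$;
- all configurations of the immediate subterms, if $r$ is a union, composition or star;
- all pairs in $C_{r_1}(X)\times C_{r_2}(X)$, if $r=r_1\cap r_2$.

For finite nonempty $X$ we have
$$|C_r(X)|\le(3\,|X|\,|r|)^{w(r)}.\tag{1}$$
This follows by induction on $r$, using $p^w+q^w\le(p+q)^w$.

An *annotated structure* is a structure $A$ with a preorder $\le_r$ on $C_r(A)$ for each subterm $r$ of $\hat s$, subject to three conditions. We abbreviate the subscript $r_i$ to $i$.

**(A1)** If $r$ is a union, composition or star, then $\le_r$ contains $\le_i$ for each immediate subterm $r_i$.

**(A2)** The following rules hold for all elements and configurations.

| $r$ | Rules |
|---|---|
| $a$, $a^\smile$, a test | $\mathrm{in}_r(x)\le_r\mathrm{out}_r(y)$ if $(x,y)\in[r]^A$ |
| $\top$ | $\mathrm{in}_r(x)\le_r\star_r\le_r\mathrm{out}_r(x)$ |
| $r_1\cup r_2$ | $\mathrm{in}_r(x)\le_r\mathrm{in}_i(x)$ and $\mathrm{out}_i(x)\le_r\mathrm{out}_r(x)$ for $i=1,2$ |
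| $r_1r_2$ | $\mathrm{in}_r(x)\le_r\mathrm{in}_1(x)$; $\ \mathrm{out}_1(x)\le_r\mathrm{in}_2(x)$; $\ \mathrm{out}_2(x)\le_r\mathrm{out}_r(x)$ |
| $r_1^*$ | $\mathrm{in}_r(x)\le_r\mathrm{out}_r(x)\le_r\mathrm{in}_1(x)$; $\ \mathrm{out}_1(x)\le_r\mathrm{out}_r(x)$ |
| $r_1\cap r_2$ | $\mathrm{in}_r(x)\le_r(\mathrm{in}_1(x),\mathrm{in}_2(x))$; $\ (\mathrm{out}_1(x),\mathrm{out}_2(x))\le_r\mathrm{out}_r(x)$; $\ (c_1,c_2)\le_r(c_1',c_2')$ if $c_1\le_1c_1'$ and $c_2\le_2c_2'$ |
| $r_1^\circ$ | $\mathrm{in}_r(x)\le_r\mathrm{out}_r(x)$ if $\mathrm{in}_1(x)\le_1\mathrm{out}_1(x)$ |

**(A3)** No $x$ satisfies $\mathrm{in}_{\hat s}(x)\le_{\hat s}\mathrm{out}_{\hat s}(x)$.

The preorders need not be the least ones satisfying the rules. For nonempty $X\subseteq A$, let $A|X$ be the restriction of the structure and of all preorders to the set consisting of $X$ and the named elements. The three conditions are universal, so $A|X$ is again an annotated structure.

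**Lemma 7.** Every structure $M$ with $[s]^M=\emptyset$ can be annotated.

*Proof.* Working upwards through $\hat s$, let $\le_r$ be the least preorder satisfying (A1) and (A2). We show by induction on $r$ that
$$\mathrm{in}_r(x)\le_r\mathrm{out}_r(y)\ \Longrightarrow\ (x,y)\in[r]^M .$$
For the first two rows of the table this is immediate. For a loop it is the induction hypothesis.

For an intersection, the componentwise relation on pairs is already a preorder. The premise therefore gives $\mathrm{in}_i(x)\le_i\mathrm{out}_i(y)$ for $i=1,2$, and the induction hypothesis applies.

For a union, composition or star, take a sequence of generating steps from $\mathrm{in}_r(x)$ to $\mathrm{out}_r(y)$. It can enter $C_i(M)$ only at some $\mathrm{in}_i(z)$, and leave it only from some $\mathrm{out}_i(z')$. Each maximal segment inside $C_i(M)$ thus gives $(z,z')\in[r_i]$. The steps between segments do not change the element. By the table, there is one segment for a union. For a composition there is an $r_1$-segment followed by an $r_2$-segment. For a star there are zero or more $r_1$-segments. In each case $(x,y)\in[r]$.

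Since $[\hat s]^M=\emptyset$, condition (A3) follows. ∎

### 4.2 Gluing

A *tree of bags* is a finite or infinite undirected tree with an annotated structure $A_v$, called a *bag*, at each node $v$. We require that:

- each nominal names the same element in every bag;
- the nodes whose bags contain a given element form a connected set;
- adjacent bags agree on their common elements, in all predicates, relations and preorders.

Its *union* is the structure obtained by taking the unions of the domains, predicates and relations. A test holds at an element of the union exactly when it holds there in any bag containing that element.

**Lemma 8.** The union $M$ of a tree of bags satisfies $[s]^M=\emptyset$.

*Proof.* Fix a subterm $r$. Say that a configuration *lies at* $v$ if it belongs to $C_r(A_v)$. The nodes at which a configuration lies form a connected set, because an intersection of connected subsets of a tree is connected. Let $\sqsubseteq_r$ be the transitive closure of the union of the preorders $\le_r$ of all bags.

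A *walk* is a sequence $v_0,\dots,v_m$ of nodes in which consecutive nodes are equal or adjacent. A *chain* along it is a sequence $c_0,\dots,c_{m+1}$ with $c_j\le_rc_{j+1}$ in $A_{v_j}$ for all $j$.

*Claim.* If $c\sqsubseteq_rc'$, where $c$ lies at $v$ and $c'$ lies at $v'$, then there is a chain from $c$ to $c'$ along the simple path from $v$ to $v'$.

By connectedness and reflexivity, there is such a chain along some walk from $v$ to $v'$. Choose a shortest such walk. If $v_j=v_{j+1}$, transitivity shortens it. If $v_{j-1}=v_{j+1}$, then $c_j$ and $c_{j+1}$ both lie at $v_j$ and at $v_{j-1}$. These bags agree, so $c_j\le_rc_{j+1}$ also holds at $v_{j-1}$. Hence $c_{j-1}\le_rc_{j+2}$ holds there, which again shortens the walk. A walk in a tree with neither kind of repetition is a simple path. This proves the claim.

We now show by induction on $r$ that
$$(x,y)\in[r]^M\ \Longrightarrow\ \mathrm{in}_r(x)\sqsubseteq_r\mathrm{out}_r(y).$$

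- For $a$, $a^\smile$ or a test, the premise holds in some bag, and (A2) applies there.
- For $\top$, pass through $\star_r$, which lies at every node.
- For a union, composition or star, (A1) gives ${\sqsubseteq_i}\subseteq{\sqsubseteq_r}$. Combine the induction hypothesis with the rules in (A2).
- For $r_1\cap r_2$, choose nodes $v,v'$ with $x\in A_v$ and $y\in A_{v'}$. The induction hypothesis and the claim give chains from $\mathrm{in}_i(x)$ to $\mathrm{out}_i(y)$, for $i=1,2$, along the *same* path. Pair them term by term and apply the three rules for intersection.
- For $r_1^\circ$ we have $x=y$. The induction hypothesis and the claim with $v=v'$ give $\mathrm{in}_1(x)\le_1\mathrm{out}_1(x)$ in a single bag. Apply the rule for loops there.

If $[s]^M\ne\emptyset$, then $(x,x)\in[\hat s]^M$ for every $x$. The implication just proved and the claim with $v=v'$ then contradict (A3). ∎

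### 4.3 Evaluating the left-hand side on types

For $k\le3$, a *$k$-type* is an isomorphism class of tuples $(A,x_1,\dots,x_k)$, where $A$ is annotated and $A=A|\{x_1,\dots,x_k\}$. The $x_i$ need not be distinct. In an annotated structure, every $k$-tuple has a type, obtained by restriction. In particular, a 3-type $\tau$ determines 2-types $\tau_{12},\tau_{23},\tau_{13}$.

For sets $X,Y$ of 2-types put
$$X\odot Y=\{\tau_{13}:\ \tau\text{ is a 3-type},\ \tau_{12}\in X,\ \tau_{23}\in Y\}.$$
Define a set $T(r)$ of 2-types for each subterm $r$ of $t$. If $r$ is $a$, $a^\smile$, $\top$ or a test, then $T(r)$ consists of the types $(A,x,y)$ with $(x,y)\in[r]^A$. Otherwise put
$$T(r_1\cup r_2)=T(r_1)\cup T(r_2),\qquad T(r_1\cap r_2)=T(r_1)\cap T(r_2),$$
$$T(r_1r_2)=T(r_1)\odot T(r_2),\qquad T(r_1^*)=\bigcup_{m\ge0}X_m ,$$
where $X_0=T(\mathsf I)$ and $X_{m+1}=X_m\odot T(r_1)$.

**Lemma 9.**

(a) If $M$ is annotated and $(x,y)\in[r]^M$, then the type of $(x,y)$ belongs to $T(r)$.

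(b) If $(A,x,y)$ represents a type in $T(r)$, then there is a finite tree of bags with root bag $A$ whose union satisfies $(x,y)\in[r]$.

*Proof.* Part (a) is an induction on $r$. For a composition, and for each step of a star, use the 3-type of $(x,z,y)$, where $z$ is the intermediate element.

Part (b) is also an induction on $r$. We use that membership in a positive term persists when elements and edges are added, provided tests keep their values on the old elements.

For an atomic term, the single bag $A$ suffices. The case of a union is immediate.

For an intersection, take the two trees given by induction. Rename their elements outside $A$ so that they share no others. Attach both roots to a new root with bag $A$.

For a composition, choose a representative $(B,x,z,y)$ of a witnessing 3-type with $B|\{x,y\}=A$. Take the trees for $(B|\{x,z\},x,z)$ and $(B|\{z,y\},z,y)$. In each, replace the elements outside the root bag by fresh ones. Attach both roots to a node with bag $B$, and attach that node to a root with bag $A$.

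In both constructions adjacent bags agree, and freshness ensures the connectedness requirement.

For a star, use an inner induction on $m$. The single bag $A$ handles $m=0$, and the construction for composition handles the step. ∎

*Proof of Proposition 6.* If a structure has $[t]\ne\emptyset$ and $[s]=\emptyset$, then $T(t)\ne\emptyset$ by Lemmas 7 and 9(a). The converse follows from Lemmas 9(b) and 8. It remains to decide whether $T(t)\neq\emptyset$.

A type has at most $n+3$ elements. Label each element by the first nominal or distinguished position that denotes it. By (1), this gives a canonical encoding of types with $\ell=n^{O(\operatorname{iw}(s))}$ bits. In space polynomial in $\ell$ we can check whether a string encodes a type and compute its restrictions.

Decide $\sigma\in T(r)$ by recursion on $r$. Atomic terms, unions and intersections are straightforward. For a composition, enumerate the 3-types.

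For $r_1^*$, the question is whether $\sigma$ is reachable from $T(\mathsf I)$ in a graph on at most $2^\ell$ types. This graph has an edge $\tau_{12}\to\tau_{13}$ for each 3-type $\tau$ with $\tau_{23}\in T(r_1)$. Savitch's reachability algorithm [12] needs $O(\ell^2)$ space, plus the reusable space for one edge test.

Each level of the recursion therefore adds space polynomial in $\ell$, and there are $O(n)$ levels. Enumerating all $\sigma$ decides whether $T(t)\ne\emptyset$ in space $n^{O(\operatorname{iw}(s))}$. ∎

This proves Theorem 1 and Corollary 2.

## 5. Proof of Theorem 3

Validity for all of ECoR\* is in $\Pi^0_1$ [1], so only hardness is needed.

Consider words over the letters $\mathrm{inc}_j,\mathrm{dec}_j,\mathrm{zero}_j$ for $j=1,2$, acting on two counters that start at $0$. A word is *executable* if it never decrements a counter that is zero and never applies $\mathrm{zero}_j$ when counter $j$ is nonzero. It is $\Sigma^0_1$-hard to decide whether a regular expression $\rho$ matches an executable word. This follows from the halting problem for two-counter machines [13], by converting the control graph into a regular expression.

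**The terms.** Let $(e,\bar e)$ be $(a,\bar a)$ or $(\mathsf I,\mathsf D)$. Define
$$K=a\cap\mathsf I,\qquad h_m=K\,(a\cap\bar e^{\,\smile})^m\,K,\qquad E=KeK,$$
$$f_1=h_4,\qquad f_2=h_5,\qquad \pi=h_6,\qquad Z=h_7\cap\mathsf I .$$
The intended meanings are: $f_j$ points to the value of counter $j$, $\pi$ is predecessor, $Z$ marks zero, and $E$ is equality. Put
$$R=f_1^\smile f_1\ \cup\ f_2^\smile f_2\ \cup\ EE\ \cup\ \pi^\smile E\pi ,$$
$$s=\top\big((R\cap\bar e)\ \cup\ ZE\pi\ \cup\ \pi^\smile EZ\big)\top .$$
The term $s$ is star-free and does not depend on $\rho$. Writing $j'=3-j$, read the six letters as the terms
$$\mathrm{inc}_j=f_j\pi^\smile f_j^\smile\cap f_{j'}f_{j'}^\smile,\qquad
\mathrm{dec}_j=f_j\pi f_j^\smile\cap f_{j'}f_{j'}^\smile,\qquad
\mathrm{zero}_j=f_jZf_j^\smile\cap f_{j'}f_{j'}^\smile .$$
Let $t=\mathrm{zero}_1\,\mathrm{zero}_2\,\rho$.

The value of $s$ is always empty or full. So $t\le s$ fails exactly when some structure has $[t]\ne\emptyset$ and $[s]=\emptyset$. We show that this happens if and only if $\rho$ matches an executable word.

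**From a word to a structure.** Take $\mathbb N\sqcup\mathbb N^2$ as the set of *main* vertices, and put an $a$-loop on each. Add directed $a$-paths with fresh interior vertices as follows:

- one of length 4 from each $(m_1,m_2)$ to $m_1$;
- one of length 5 from each $(m_1,m_2)$ to $m_2$;
- one of length 6 from each $m+1$ to $m$;
- one of length 7 from $0$ to itself.

Both $K$ and $E$ denote the identity on the main vertices. No two distinct vertices are joined in both directions, so $a\cap\bar e^{\,\smile}$ denotes the non-loop edges, for either choice of $\bar e$.

A walk along non-loop edges between main vertices is a concatenation of whole added paths. Any two added paths have total length at least 8. Hence $f_1,f_2$ denote the projections, $\pi$ denotes predecessor, and $Z$ is the identity on the number $0$.

It follows that $R$ is contained in the identity on the main vertices, which is disjoint from $\bar e$. Since $0$ has no predecessor, $[s]=\emptyset$. An executable word of $\rho$ gives a path through $\mathbb N^2$ that witnesses $[t]\ne\emptyset$.

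**From a structure to a word.** Suppose $[s]=\emptyset$ and $[t]\neq\emptyset$. We identify terms with their values. All of $f_j,\pi,Z,E$ relate only elements of $K$, and $E$ is reflexive on $K$. From $R\cap\bar e=\emptyset$ we therefore get $R\subseteq E$.

Let $V_m$ be the range of $ZE(\pi^\smile E)^m$. It is closed under $E$-successors, because $EE\subseteq E$. Three facts follow.

1. If $(u,u)\in Z$, then $u\in V_0$, and $u\notin V_m$ for all $m>0$. The latter holds because $\pi^\smile EZ=\emptyset$.
2. If $u\in V_m$ and $(u,u')\in\pi^\smile$, then $u'\in V_{m+1}$.
3. If $u\in V_m$ and $(u,u')\in\pi$, then $m>0$ because $ZE\pi=\emptyset$. Moreover $u'\in V_{m-1}$, because $\pi^\smile E\pi\subseteq E$.

Say that $x$ *stores $m$ in counter $j$* if some $f_j$-successor of $x$ lies in $V_m$. Then all its $f_j$-successors do, because $f_j^\smile f_j\subseteq E$. So a step along $f_jf_j^\smile$ preserves a value stored in counter $j$.

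Take a path witnessing $[t]\ne\emptyset$. After $\mathrm{zero}_1\mathrm{zero}_2$, the current vertex stores $0$ in both counters. The rest of the path spells a word of $\rho$. By facts 1–3 and induction, each letter is permitted at the current counter values, and the next vertex stores the updated values. So the word is executable. ∎

## 6. Proof of Theorem 4

We use two known lower bounds. Relational validity of equations is PSPACE-hard over $\{\cdot,\cup,{}^*\}$ [7], and EXPSPACE-hard over $\{\cdot,\cup,\cap,{}^*\}$ [3, 14]. The next lemma transfers them to one variable.

**Lemma 10.** For variables $b_1,\dots,b_k$, one can compute in time polynomial in $k$ words $g_1,\dots,g_k$ over $\{a,a^\smile\}$ with the following property. An equation over $\{\cdot,\cup,\cap,{}^*,\mathsf I,\bot\}$ is valid if and only if its instance under $b_i\mapsto g_i$ is valid.

*Proof.* Let $h=2k+2$. Put $p_j=a^{j+1}a^\smile a^{h-j}$ for $1\le j\le2k$, and $g_i=p_{2i-1}\,p_{2i}^\smile$. Substitution preserves validity, which gives one direction.

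For the other, let $M$ be a structure for the $b_i$. Build an $a$-structure $M'$ on a superset of $M$ as follows. For each $i$ and each $(x,y)\in[b_i]^M$, add a new vertex $m$, an oriented path spelling $p_{2i-1}$ from $x$ to $m$, and an oriented path spelling $p_{2i}$ from $y$ to $m$. All interior vertices are fresh.

Give the vertices of $M$ level $0$, and let each $a$-edge raise the level by one. The vertices $m$ then have level $h$, and the interior vertices have levels in $[1,h-1]$.

A walk spelling $p_j$ gains $h$ levels. So it goes from level $0$ to level $h$, and all its intermediate levels lie in $[1,h-1]$. It therefore stays in a single added path and joins the two ends of that path. The walk and the path both have length $h+2$, so the walk follows the path exactly. Thus the path spells $p_j$.

Consequently $[g_i]^{M'}=[b_i]^M$. By induction on terms, each $x\in M$ has the same successors under a term in $M$ as under its instance in $M'$. So a counterexample in $M$ gives one in $M'$. ∎

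We now treat the three cases.

**Case $\Lambda\subseteq\{\mathsf D\}$.** PSPACE-hardness follows from Lemma 10, which introduces no intersections.

For the upper bound, consider $t\le s$. Every intersection in $s$ is variable-free. On sets with at least three elements, $\{\bot,\mathsf I,\mathsf D,\top\}$ is closed under all operations, and the operation tables do not depend on the set. Evaluating the intersections gives an intersection-free term $s_1$ that agrees with $s$ on all such structures.

The term $\mathsf I\cap\mathsf{DDD}$ denotes $\mathsf I$ on these structures and is empty on smaller ones. So $t\le s$ is valid if and only if both of the following hold:

- $t\,(\mathsf I\cap\mathsf{DDD})\le s_1$ is valid;
- $t\le s$ holds in all structures with at most two elements.

The first condition is in PSPACE by Theorem 1, and the second by enumeration.

**Case $\Lambda$ nonempty and tame.** Theorem 1 gives space $n^{O(n)}$, hence EXPSPACE. The set $\Lambda$ contains some $a$ or $\bar a$, and by exchanging the two we may assume that it contains $a$. Lemma 10 then gives EXPSPACE-hardness.

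**Remaining case.** Here $\Lambda$ contains $\{a,\bar a\}$, $\{a,\mathsf D\}$ or $\{\bar a,\mathsf D\}$ for some $a$. The last possibility reduces to the second by exchanging $a$ and $\bar a$. Hardness is Theorem 3, and membership in $\Pi^0_1$ is from [1]. ∎

## 7. Antidomain and dynamic logic

Add the *antidomain* $\operatorname{adom}(r)$, which denotes the identity on the elements with no $r$-successor. Treat it like $\operatorname{dom}$ in the definitions of enclosure and width. PDL formulas then become terms, via $\langle r\rangle\varphi=\operatorname{dom}(r\varphi)$ and $\neg\varphi=\operatorname{adom}(\varphi)$.

PDL with negated atomic programs is EXPTIME-complete [5], and it becomes undecidable when intersection is added [6]. Tameness restores decidability, even with converse, nominals and difference.

**Theorem 11.** For extended terms with antidomain such that $t\cup s$ is tame, validity of $t\le s$ is decidable in time $2^{n^{O(\operatorname{iw}(t\cup s))}}$. The problem is 2EXPTIME-complete, and EXPTIME-complete for each fixed bound on $\operatorname{iw}$.

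*Proof.* The lower bounds are those for PDL with intersection [15] and for PDL [16].

For the upper bound, assume $\Lambda(t\cup s)\subseteq\Sigma$ and perform Step 1 of Proposition 5. Then repeatedly replace an innermost $\operatorname{adom}(r)$ by $\neg P$, with $P$ fresh. Each time, add the constraint $\langle\neg P,r,\mathsf I\rangle$ and a *demand* $(P,r)$, which asserts that every element of $P$ has an $r$-successor. Together they say that $P$ is the domain of $r$.

Carry out the rest of Proposition 5, treating the terms in demands like the goal. The proof is unchanged, since a demand also remains true when the value of its term grows. We must now decide whether some structure has $[t']\ne\emptyset$ and $[s']=\emptyset$ and meets a list of demands, where all terms are positive.

Use annotations for $s'$. For a set $S$ of 1-types, define $T_S(r)$ like $T(r)$, but using only those 2-types and 3-types all of whose elements have 1-types in $S$. Lemma 9 holds for $T_S$ with the same proof, when $M$ and all bags are required to realise only 1-types in $S$.

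Call $S$ *good* if, for each $(A,x)\in S$ and each demand $(P,r)$ with $x\in P$, some member of $T_S(r)$ restricts to $(A,x)$ in its first coordinate. Since $T_S$ is monotone in $S$, there is a greatest good set $G$. We compute it by starting from all 1-types and repeatedly deleting those that violate the condition. There are $2^{n^{O(\operatorname{iw}(t\cup s))}}$ types, so this stays within the stated time.

We claim that the required structure exists if and only if $T_G(t')\ne\emptyset$.

If it exists, annotate it by Lemma 7. By Lemma 9(a), the set $S$ of 1-types it realises is good, and $T_S(t')\ne\emptyset$. Hence $T_G(t')\neq\emptyset$.

Conversely, start with a tree of bags witnessing $t'$, given by Lemma 9(b). Suppose an element $x$ of a bag $A$ lies in $P$, for some demand $(P,r)$. Goodness and Lemma 9(b) give a tree of bags in whose union $x$ has an $r$-successor, and whose root bag extends $A|\{x\}$. Make its elements outside $A|\{x\}$ fresh, and attach its root to $A$. Do this for all elements and demands, and repeat for $\omega$ rounds. The union of the resulting tree meets all demands and has $[t']\ne\emptyset$. By Lemma 8 it has $[s']=\emptyset$. ∎
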